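\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sH}{\mathsf H}\newcommand{\sA}{\mathsf A}\newcommand{\sT}{\mathsf T}
\newcommand{\sE}{\mathsf E}\newcommand{\sK}{\mathsf K}\newcommand{\se}{\mathsf e}
\newcommand{\bb}{\mathsf b}\newcommand{\st}{\mathsf t}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cI}{\mathcal I}\newcommand{\cL}{\mathcal L}
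\allowdisplaybreaks

\begin{document}

\title[Three phases of $\chi(\Mb_{g,n})$]{Euler Characteristics of Moduli Spaces of Stable Curves in the Whole $(g,n)$-Plane:\\ Harer--Zagier, Airy, and Trivalent Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula for the ordinary Euler characteristic of $\Mb_{g,n}$, $g\ge2$, that holds whenever $g+n\to\infty$, with no relation imposed between $g$ and $n$. It extends the leading term of G.\,Cotti's fixed-genus asymptotics, and it has three terms. The first, of Harer--Zagier type, dominates below the line $n=\mu_*g$, where $\mu_*\approx8.43$. The third comes from trivalent graphs and dominates above the curve $n=\lambda_*g^{5/3}$, where $\lambda_*=(e-2)(12\pi^{-4}e^{-8})^{1/3}$. Between the two thresholds the Euler characteristic oscillates with $\sqrt g$, and it is described by a sum over the zeros of the Airy function.
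\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We answer the following question.

\smallskip
\noindent{\bf Question:} {\it What are the size and the sign of the Euler characteristic of $\Mb_{g,n}$ when the genus and the number of markings grow at arbitrary relative rates?}

\medskip
\noindent 1.1.\,\,{\bf Euler characteristics and previous results.}
Write $\chi_{g,n}$ for the ordinary Euler characteristic of the coarse space of $\Mb_{g,n}$, with labeled markings. For smooth curves, J.\,Harer and D.\,Zagier \cite{HZ} proved
\begin{equation}\label{eq:HZ}
\chi_\orb(\M_{h,d})=(-1)^d\frac{(2h-1)B_{2h}}{(2h)!}(2h+d-3)!.
\end{equation}
We put $\chi_h=\chi_\orb(\M_h)=B_{2h}/(2h(2h-2))$ for $h\ge2$. Exact formulas for the compactification, in the graph formalism of \cite{GK}, are due to G.\,Bini and J.\,Harer \cite{BH}. Z.\,Wang and J.\,Zhou \cite{WZ} studied the formal Gaussian integral that generates the orbifold numbers.

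The growth of $\chi_{g,n}$ in genus zero and one was found by Zagier, see \cite{Manin,Getzler}. For every fixed $g\ge2$, G.\,Cotti \cite[\S6.2]{Cotti} proved that, as $n\to\infty$,
\begin{equation}\label{eq:Cotti}
\chi_{g,n}\sim\sT_0:=\frac{\gamma_g\,n!\,\rho^{-n}n^{(3g-5)/2}}{\Gamma\bigl(\frac{3g-3}2\bigr)e^{(g-1)/2}(2\rho)^{(3g-3)/2}},\qquad \rho=e-2,
\end{equation}
together with a complete expansion. Here $\gamma_g$ is the sum of $1/|\Aut\Gamma|$ over connected trivalent graphs of first Betti number $g$. By \cite[\S7.4]{Cotti},
\begin{equation}\label{eq:gamma}
\gamma_g\sim\frac1{2\pi}\Bigl(\frac32\Bigr)^{g-1}\Gamma(g-1)\qquad(g\to\infty).
\end{equation}
Formula \eqref{eq:Cotti} also follows from the work of J.\,Choi and Y.-H.\,Kiem \cite{CK} on Betti and Hodge numbers, and motivic versions appear in \cite{Cotti2}. These papers keep the genus fixed. For the open space $\M_{g,n}$, estimates uniform in $n$ for the Euler characteristics in weight $11$ and in Hodge type $(15,0)$ were obtained by S.\,Payne and T.\,Willwacher \cite{PW}.

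\medskip
\noindent 1.2.\,\,{\bf The uniform formula.}
Let $m=2g-2$ and $\Phi(z)=(2-z)e^z-2$. The function $-\Phi/\Phi'$ decreases from $+\infty$ to $0$ on $(-\infty,0]$, so there is a unique $x_0\le0$ with $m\Phi(x_0)+n\Phi'(x_0)=0$. The \emph{Harer--Zagier term} is
\[
\sH=(-1)^n\chi_g\Bigl(\frac m{e(1-x_0)}\Bigr)^n e^{-(m+n)x_0}\,e^{-2\pi^2/(1-x_0)}\Bigl(1-\frac{nx_0}{m(1-x_0)}\Bigr)^{-1/2}.
\]
Let $-y_1>-y_2>\cdots$ be the zeros of the Airy function. For $L,\nu>0$ set
\[
\Theta(L,\nu)=\sum_{k\ge1}\frac{\Ai(-y_k-L)}{\Ai'(-y_k)}e^{-\nu y_k},\qquad
\se(L,\nu)=L^{-1/4}(1+\nu^{-1/2})e^{-\nu y_1}.
\]
For $n\ge g$ we take
\[
L=(16\pi^2g)^{1/3},\qquad \nu=\frac{2\pi^2}L\Bigl(\frac{en}{\rho g}-\frac49\Bigr),\qquad
\sK=\chi_g\,e^{-m}\,n!\,\rho^{-n}\,\frac{2\pi^2e^{1+2\pi^2/9}}{\rho\,gL},
\]
and define the \emph{Airy term}, its \emph{envelope}, and the \emph{trivalent term} by
\[
\sA=\sK\,\Theta(L,\nu),\qquad \sE=|\sK|\,\se(L,\nu),\qquad
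\sT=\sT_0\exp\Bigl(\frac{23e-1}{20e}\cdot\frac{g^2}n\Bigr).
\]
For $n<g$ we put $\sA=\sE=\sT=0$.

\begin{theorem}[Uniform asymptotics]\label{thm:main}
As $g+n\to\infty$, uniformly over all $g\ge2$ and $n\ge0$,
\[
\chi(\Mb_{g,n})=\sH+\sA+\sT+o\bigl(|\sH|+\sE+\sT\bigr).
\]
\end{theorem}

\noindent 1.3.\,\,{\bf The three phases.}
Let $\mu_*\approx8.43$ be the unique positive zero of the concave function
\[
\Lambda(\mu)=\inf_{x<0}\bigl\{2(1-x)-\mu\log(|\Phi(x)|/\rho)\bigr\},
\]
and let $\lambda_*=\rho\,(12\pi^{-4}e^{-8})^{1/3}\approx0.0248$.

\begin{corollary}[Sharp thresholds]\label{cor:phases}
Fix $\epsilon>0$ and let $g\to\infty$. The following hold uniformly in $n$.
\begin{enumerate}
\item If $n\le(\mu_*-\epsilon)g$, then $\chi_{g,n}\sim\sH$, which has sign $(-1)^{g+n-1}$.
\item If $(\mu_*+\epsilon)g\le n\le(\lambda_*-\epsilon)g^{5/3}$, then $\chi_{g,n}=\sK\bigl(\Theta(L,\nu)+o(\se(L,\nu))\bigr)$.
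\item If $n\ge(\lambda_*+\epsilon)g^{5/3}$, then $\chi_{g,n}\sim\sT>0$.
\end{enumerate}
\end{corollary}

The next statement evaluates $\Theta$ at both ends of the middle phase. It also shows that $\se$ is the true typical size of $\Theta$ throughout that phase.

\begin{proposition}[Oscillations]\label{prop:theta}
Let $L\to\infty$.
\begin{enumerate}
\item If $\nu L$ stays in a compact subset of $(0,\infty)$, then, with $M_j=4j(j+1)$,
\[
\Theta=\frac{2L^{1/4}}{\sqrt\pi}\Biggl\{\sum_{j\ge1}\frac{e^{-\nu L/M_j}}{M_j^{3/4}}\cos\Bigl(\frac{2j+1}{\sqrt{M_j}}\cdot\frac23L^{3/2}+\frac\pi4-\frac{j\pi}2\Bigr)+o(1)\Biggr\}.
\]
\item If $\nu\to\infty$, then
\[
\Theta=\frac{L^{-1/4}e^{-\nu y_1}}{\sqrt\pi\Ai'(-y_1)}\Bigl\{\cos\Bigl(\frac23L^{3/2}+y_1\sqrt L-\frac\pi4\Bigr)+o(1)\Bigr\}.
\]
\item If $\nu L\to\infty$, the mean of $\Theta(\cdot,\nu)^2$ over $[L,2L]$ is $\asymp\se(L,\nu)^2$.
\end{enumerate}
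\end{proposition}

In our situation $\frac23L^{3/2}=\frac{8\pi}3\sqrt g$. Case (1) is $n\asymp g$, and case (2) is $n/g^{4/3}\to\infty$. Thus, along any line $n\sim\mu g$ with $\mu>\mu_*$, the ratio $\chi_{g,n}/(\sK L^{1/4})$ is asymptotic to a nonzero almost periodic function of $\sqrt g$ with mean zero.

\begin{remark}[Scope]
Near a zero of $\Theta$, part (2) of the corollary gives only an upper bound. We determine leading terms only, and we do not treat the all-light spaces of \cite{Cotti}.
\end{remark}

\noindent 1.4.\,\,{\bf Organization of the paper.}
Section~\ref{sec:graph} absorbs all automorphisms into small corrections of the vertex weights and expresses $\chi_{g,n}$ through a one-dimensional formal integral. Section~\ref{sec:coef} isolates the graphs with a vertex of large genus. Sections~\ref{sec:H}, \ref{sec:T} and \ref{sec:A} produce $\sH$, $\sT$ and $\sA$. The last of these is the main step. The graphs attached to the large vertex give an alternating sum with strong cancellation, and we replace it by a quotient of two convergent integrals whose poles lie near the Airy zeros. Section~\ref{sec:osc} proves Corollary~\ref{cor:phases} and Proposition~\ref{prop:theta}.

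Several tools are borrowed. Counting automorphisms through quotient curves goes back to \cite{HZ,BH}. The reduction to unmarked graphs with propagator $(1-z)^{-1}$ is that of \cite{Cotti}. Our treatment of logarithms of divergent series is a uniform version of the idea of \cite{Bender}; compare \cite{Borinsky} for graph complexes. The cubic normal form and the Airy approximation follow \cite{CFU}. The function $\Theta(L,\nu)$, for negative $L$, occurs in Groeneboom's work on Brownian motion with parabolic drift \cite{Groeneboom}.

\smallskip
\noindent{\bf Notation and conventions.}
The letters $C,c$ denote positive constants independent of $g$ and $n$. The \emph{mass} of a finite groupoid is the sum of $1/|\Aut|$ over its isomorphism classes. We put $\bb=(g/\pi e)^2$ and
\[
\chi_h^0=(-1)^{h-1}\frac{2(2h-1)(2h-3)!}{(2\pi)^{2h}}.
\]
Then $\chi_h=\chi_h^0(1+O(4^{-h}))$ and $|\chi_g|=g^{O(1)}\bb^g$.

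\section{Automorphisms and the graph expansion}\label{sec:graph}

\subsection{Primitive pairs}
For a finite group $G$, the groupoid of $G$ modulo conjugation has mass one. Hence $\chi_{g,n}$ is the orbifold Euler characteristic of the stack of pairs $(C,\alpha)$, where $C$ is a stable pointed curve and $\alpha\in\Aut C$.

Call a pair \emph{primitive} if $\alpha$ fixes no branch of any node. Let $v_{h,d}$ be the orbifold Euler characteristic of the locus of primitive pairs of type $(h,d)$. If we cut an arbitrary pair at all nodes whose branches are fixed, the connected pieces are invariant and primitive, and the pair is recovered by gluing. Therefore
\begin{equation}\label{eq:graphsum}
\chi_{g,n}=\sum_\Gamma\frac1{|\Aut\Gamma|}\prod_{v}v_{h_v,d_v},
\end{equation}
summed over stable graphs of type $(g,n)$. A primitive pair with $\alpha=1$ is a smooth curve. So $v_{h,d}=\chi_\orb(\M_{h,d})+\mathsf r_{h,d}$, where $\mathsf r_{h,d}$ counts primitive pairs with $\alpha\ne1$.

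\begin{lemma}\label{lem:twisted}
We have $\mathsf r_{h,d}=0$ for $d>14h$, and $|\mathsf r_{h,d}|\le C^h\,h!\,d!$.
\end{lemma}

\begin{proof}
Stable curves of genus zero have no automorphisms, so let $h\ge1$. Let $(C,\alpha)$ be primitive with $\alpha\neq1$. No component is fixed pointwise, so a component of geometric genus $h_v$ carries at most $2h_v+2$ markings. Let $e_v$ be its number of nodal branches and put $\chi_v=2h_v-2+e_v$. Then $\sum\chi_v=2h-2$. If $C$ is singular, a marked component is invariant and has $e_v\ge2$. Thus $\chi_v\ge0$ in all cases.

\smallskip\noindent\emph{The number of markings.}
We may assume that $C$ is singular. A component with $\chi_v=0$ is rational and marked, and $\alpha$ exchanges its two branches. If it meets itself or another such component, then $C$ has at most two components and $d\le4$. Otherwise the number of such components is at most $\frac12\sum_{\chi_v>0}e_v\le3(h-1)$. As $2h_v+2\le4\chi_v$ when $\chi_v>0$, we get $d\le14(h-1)$.

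\smallskip\noindent\emph{The quotient.}
Let $\alpha$ have $V$ orbits of components, of lengths $l_i$. Let $\alpha^{l_i}$ have order $o_i$ on a component of the $i$th orbit; then $l_io_i\ge2$. The quotient of the normalized component has some genus $g_i$. It has $k_i$ special points, namely the images of markings, nodal branches and ramification points. Give markings and branches infinite order. The resulting orbifold is hyperbolic, so its negative Euler characteristic is at least $\max\{1/42,\,2g_i-2+k_i/2\}$. The Riemann--Hurwitz formula and $d\le14h$ give
\begin{equation}\label{eq:size}
\sum_il_io_i(1+g_i+k_i)\le Ch.
\end{equation}
Gluing induces an involution on the nodal special points. Let $E\ge V-1$ be its number of transpositions, and put $\bar h=\sum g_i+E-V+1$. If the $i$th quotient has $\bar e_i$ nodal special points, then Riemann--Hurwitz and $\chi_v\ge0$ give $l_i\chi_v\ge2(2g_i-2+\bar e_i)$ for $v$ in that orbit. Summing over $i$ yields $2\bar h\le h+1$.

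\smallskip\noindent\emph{The count.}
By \eqref{eq:size} there are at most $C^h$ choices of $V$, $E$ and $(l_i,o_i,g_i,k_i)_i$. Fix one. Order the orbits, order the special points of each quotient, and choose a component in each orbit. This gives a covering of degree at least $V!\prod k_i!$. The covering stack maps to $\prod\M_{g_i,k_i}$. Its fibers are finite groupoids described by topological data, so they all have the same mass.

Put $K=\sum k_i$. An object of a fiber is determined by the following choices:
\begin{itemize}
\item the cyclic covers with their generators, in at most $\prod o_i^{2g_i+k_i}$ ways;
\item the types of the special points and the labels of the markings, in at most $3^Kd!$ ways;
\item the involution, in at most $4^KE!$ ways;
\item the gluing of branches above it, in at most $\prod(l_io_i)^{k_i}$ ways.
\end{itemize}
By \eqref{eq:size} the mass is at most $C^hd!\,E!$. Also $|\chi_\orb(\M_{g_i,k_i})|\le2^{2g_i+k_i}(2g_i)!\,k_i!$ by \eqref{eq:HZ}. Hence
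\[
\frac{|\mathsf r_{h,d}|}{d!}\le C^h\max\frac{E!}{V!}\prod(2g_i)!\le C^h\max\,(E-V+1)!\,\Bigl(2\sum g_i\Bigr)!\le C^h(h+1)!.\qedhere
\]
\end{proof}

\subsection{The formal integral}
Put $U_h(x)=\sum_dv_{h,d}x^d/d!$. By \eqref{eq:HZ},
\[
U_0''=\log(1+x),\qquad U_1=-\tfrac1{12}\log(1+x)+W_1,\qquad U_h=\chi_h(1+x)^{2-2h}+W_h\quad(h\ge2).
\]
By Lemma~\ref{lem:twisted}, the $W_h$ are polynomials of size $O(C^hh!)$ on any fixed bounded set.

In \eqref{eq:graphsum}, forget the legs and stabilize. Rational trees are summed by the solution $x$ of $x=t+U_0'(x)$. Chains along an edge are summed by $(1-U_0''(x))^{-1}$. With $x=e^z-1$ these become $t=\Phi(z)$ and $(1-z)^{-1}$. So, for $g\ge2$,
\[
\sum_n\chi_{g,n}\frac{t^n}{n!}=\sum_{\Gamma\text{ of type }(g,0)}\frac{(1-z)^{-|E(\Gamma)|}}{|\Aut\Gamma|}\prod_vU_{h_v}^{(d_v)}(e^z-1)=:e^{-m}F_g(z).
\]
The function $F_g$ is holomorphic for $z\ne1$, and
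\begin{equation}\label{eq:cauchy}
\chi_{g,n}=\frac{n!\,e^{-m}}{2\pi i}\oint_{z=0}F_g(z)\frac{dt}{t^{n+1}},\qquad t=\Phi(z).
\end{equation}
Introduce
\[
\delta=1-z,\qquad w_0=e^{-\delta},\qquad\tau=\frac{\rho-t}e,\qquad \phi(w)=\tfrac12w^2\log w-\tfrac34w^2+w-\tfrac14,
\]
and $u_h(w)=e^{2h-2}U_h(ew-1)$ for $h\ge1$. With $\log w_0=-\delta$, the function $f(w)=\phi(w)-\tau w$ satisfies $f'(w_0)=0$ and $f''(w_0)=-\delta$.

Let $\cZ[b]=\sum_jc_j(b)\hbar^j$ be the formal Laplace expansion of $\int e^{f/\hbar}b\,dw$ at $w_0$, normalized by $c_0(b)=b(w_0)$. If $f(w_0)-f(w)=\delta Y(w)^2/2$ with $Y'(w_0)=1$, then
\begin{equation}\label{eq:cj}
c_j(b)=(2j-1)!!\,\delta^{-j}\operatorname*{Res}_{w=w_0}\frac{b(w)\,dw}{Y(w)^{2j+1}}.
\end{equation}
Wick's theorem gives
\[
F_g=[\hbar^{g-1}]\log\cZ[a],\qquad a=\exp\sum_{h\ge1}\hbar^{h-1}u_h.
\]

Put $J=\lfloor g/3\rfloor$. Let $a_\theta$ be obtained from $a$ by multiplying $u_h$ by $\theta\in[0,1]$ for all $h>J$. Write $\hat a$ for $a_\theta$ at $\theta=0$, and set
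\[
\hat F_g=[\hbar^{g-1}]\log\cZ[\hat a],\qquad\langle b\rangle_\theta=\cZ[a_\theta b]/\cZ[a_\theta].
\]
Differentiating in $\theta$ gives the exact decomposition
\begin{equation}\label{eq:split}
F_g=\hat F_g+\sum_{0\le j<g-J}Q_j,\qquad Q_j=\int_0^1[\hbar^j]\langle u_{g-j}\rangle_\theta\,d\theta.
\end{equation}
For $j<J$ the integrand does not depend on $\theta$, and we omit the subscript. From here until the end of Section~\ref{sec:A}, we let $g\to\infty$.

\section{Coefficient estimates}\label{sec:coef}

\subsection{Two uniform bounds}
Let $D\ni w_0$ be a disc on which $|w|\ge\omega$, and let $\|\cdot\|$ be the supremum norm on $D$. The disc and $\omega^{-1}$ will range over bounded sets. Then $\|u_{i+1}\|\le C(2i)!(2\pi\omega)^{-2i}$. Suppose that $\sigma>0$ satisfies
\begin{equation}\label{eq:hyp}
|c_j(b)|\le C\,\Gamma(j+\tfrac12)\,\sigma^{-j}\|b\|\qquad(j\ge0)
\end{equation}
for all bounded holomorphic $b$ on $D$. Fix a small $\kappa>0$ and put
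\[
R_j=e^{-\kappa}(\pi e\omega/j)^2,\qquad r_j=\min\{R_j,\ e^{1-\kappa}\sigma/j\}.
\]
The constants in the next two lemmas do not depend on $\sigma$ or $\theta$. We write $a_0=e^{u_1}$, which is bounded above and below on $D$.

\begin{lemma}\label{lem:average}
Let $j\ge1$. On $|\hbar|\le r_j$, any Taylor polynomial of $\cZ[a_\theta b]$ of degree at most $j$ equals $a_0(w_0)b(w_0)+O(\|b\|/j)$. Moreover,
\[
\bigl|[\hbar^i]\langle b\rangle_\theta\bigr|\le C\|b\|\,r_j^{-i}\qquad(0\le i\le j).
\]
\end{lemma}

\begin{proof}
By Stirling's formula,
\[
\sum_{i=1}^j\|u_{i+1}\|R_j^i\le C\sum_{i=1}^j\sqrt i\,(i/j)^{2i}e^{-\kappa i}=O(j^{-2}).
\]
Truncate the exponent of $a_\theta$ at $h=j+1$ and expand the result as $\sum a_i\hbar^i$. Cauchy's inequality gives
\begin{equation}\label{eq:ai}
\|a_i\|\le Cj^{-2}R_j^{-i}\qquad(i\ge1).
\end{equation}
Likewise $\sum_{l=1}^j\Gamma(l+\frac12)(r_j/\sigma)^l\le C\sum_{l=1}^j(l/j)^le^{-\kappa l}=O(1/j)$. With \eqref{eq:hyp} this proves the first claim.

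For large $j$, the quotient of the Taylor polynomials for $b$ and for $1$ is therefore $O(\|b\|)$ on $|\hbar|\le r_j$. Cauchy's inequality gives the second claim. For bounded $j$, the coefficient is $O(\|b\|\max\{1,\sigma^{-i}\})$ directly by \eqref{eq:hyp}.
\end{proof}

\begin{lemma}\label{lem:log}
We have
\[
\hat F_g=\frac{c_{g-1}(a_0)}{a_0(w_0)}+O\bigl(g^{-1}\Gamma(g-\tfrac12)\sigma^{1-g}\bigr)+O\bigl(e^{\kappa g}R_J^{1-g}\bigr).
\]
\end{lemma}

\begin{proof}
Put $N=g-1$, $R=R_J$ and $\mu_j=\Gamma(j+\frac12)\sigma^{-j}$. Write $\cZ[\hat a]/a_0(w_0)=\sum z_j\hbar^j$. The sequence $i\mapsto R^{-i}\mu_{j-i}$ is log-convex, so \eqref{eq:hyp} and \eqref{eq:ai} give
\[
z_j=c_j(a_0)/a_0(w_0)+O(g^{-1})(\mu_j+R^{-j})\qquad(1\le j\le N).
\]
Let $r=\min\{e^{-\kappa}R,4\sigma/N\}$. Since $\mu_jr^j\le C(4j/eN)^j$, the polynomial $P=\sum_{j\le N/2}z_j\hbar^j$ is $1+O(1/g)$ on $|\hbar|\le r$. Modulo $\hbar^{N+1}$, the logarithm is linear in the remaining $z_j$. Hence
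\[
\hat F_g=[\hbar^N]\log P+\sum_{N/2<j\le N}z_j[\hbar^{N-j}]\frac1P
=z_N+O(g^{-1})\Bigl(r^{-N}+\sum_{N/2<j<N}\mu_jr^{j-N}\Bigr).
\]
If $r\ge e\sigma/N$, consecutive terms of the last sum have ratio at least $e/2$, and the sum is $O(\mu_N)$. Otherwise $r=e^{-\kappa}R$ and $\mu_jr^j\le C$, so the sum is $O(Nr^{-N})$. In both cases $r^{-N}\le C\mu_N+e^{\kappa N}R^{-N}$.
\end{proof}

\subsection{Away from the critical point}

\begin{proposition}\label{prop:outer}
Uniformly for $z$ in a compact subset of $\mathbb C\setminus\{1\}$,
\[
F_g=\chi_gw_0^{-m}\bigl(e^{-2\pi^2/(1-z)}+o(1)\bigr),\qquad\hat F_g=o(\chi_gw_0^{-m}).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:cj}, a disc of any sufficiently small radius $r$ about $w_0$ satisfies \eqref{eq:hyp} with $\sigma=cr^2$.

First take radius $cj/g$. We have $|\chi_{g-j}|\le|\chi_g|(C/g^2)^j$, so Lemma~\ref{lem:average} gives
\[
|Q_j|\le|\chi_gw_0^{-m}|\max\{Cj^2/g^2,\ C/j\}^j\qquad(j\ge1).
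\]
For a small fixed $\alpha_0>0$ and $j\le\alpha_0g$, this is at most $|\chi_gw_0^{-m}|(2^{-j}+(C/j)^j)$.

Next take a fixed disc with $\omega\ge e^{-\kappa}|w_0|$. For $\alpha=j/g\ge\alpha_0$ the same lemma gives
\[
|Q_j|\le|\chi_gw_0^{-m}|\,e^{O(\kappa g)}\bigl(\alpha^\alpha(1-\alpha)^{1-\alpha}\bigr)^{2g}.
\]
Lemma~\ref{lem:log} gives $|\hat F_g|\le|\chi_gw_0^{-m}|e^{O(\kappa g)}9^{-g}$. Both are exponentially small relative to $|\chi_gw_0^{-m}|$ if $\kappa$ is small.

Finally fix $j$ and put $h=g-j$. The highest derivative of $b$ in $[\hbar^j]\langle b\rangle$ occurs in the term $b^{(2j)}(w_0)/(2^jj!\,\delta^j)$. So
\[
[\hbar^j]\langle w^{2-2h}\rangle\sim w_0^{-m}(2g^2/\delta)^j/j!,\qquad\chi_h/\chi_g\sim(-\pi^2/g^2)^j.
\]
The polynomial $W_h$ contributes only $O(C^gg!)$. Thus $Q_j/(\chi_gw_0^{-m})\to(-2\pi^2/\delta)^j/j!$, and dominated convergence in \eqref{eq:split} finishes the proof.
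\end{proof}

\section{The contour and the Harer--Zagier term}\label{sec:H}

\begin{lemma}\label{lem:Phi}
For $x\le1$ and $|y|\le\pi$ we have
\[
|\Phi(x+iy)|^2\ge\Phi(x)^2+(1-2/e)e^{2x}y^2,\qquad|\Phi(x\pm i\pi)|\ge2.
\]
\end{lemma}

\begin{proof}
A direct calculation gives
\[
\partial_y|\Phi(x+iy)|^2=2e^x\{ye^x+2(1-x)\sin y-2y\cos y\}.
\]
Let $0\le y\le\pi$. If $\cos y\le0$, the brace is at least $ye^x$. If $\cos y>0$, then $\sin y\ge y\cos y$ shows that it is at least $y(e^x-2\max\{x,0\})\ge(1-2/e)ye^x$. Integration gives the first inequality. For the second, $\Re\Phi(x\pm i\pi)=-2-(2-x)e^x$.
\end{proof}

For $n\ge1$ we may therefore take the contour in \eqref{eq:cauchy} to be a rectangle $x_-\le\Re z\le x_+$, $|\Im z|\le\pi$. We choose $x_-=x_0$ if $n\le10g$, in which case $x_0\in[-3,0)$. Otherwise we choose $x_-=-3$. We choose $x_+=0.9$ if $n<g$. If $n\ge g$, we choose $x_+=1$ and indent the right side to the left of $z=1$, as specified in Section~\ref{sec:T}.

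\begin{proposition}\label{prop:H}
If $n<g$, then $\chi_{g,n}\sim\sH$. If $n\ge g$, the left, top and bottom sides of the rectangle contribute
\[
(1+o(1))\sH+O(n!\,\rho^{-n}e^{-m}|\chi_g|e^{-cn}).
\]
\end{proposition}

\begin{proof}
Passing to subsequences, we may assume that $n$ is constant or tends to infinity. Note that $e^{-m}w_0^{-m}=e^{-mz}$. For constant $n$, Proposition~\ref{prop:outer} on the circle $|z|=1/m$ gives $\chi_{g,n}\sim(-m)^n\chi_ge^{-2\pi^2}\sim\sH$.

Let $n\to\infty$ with $n\le10g$. Then $|x_0|\asymp|\Phi(x_0)|\asymp n/g$. The function $-mz-n\log\Phi(z)$ is stationary at $x_0$, with second derivative
\[
n\frac{\Phi'(x_0)^2}{\Phi(x_0)^2}\Bigl(1-\frac{nx_0}{m(1-x_0)}\Bigr)\asymp\frac n{x_0^2}.
\]
Its third derivative is $O(n|x_0|^{-3})$ for $|z-x_0|\le|x_0|/2$. On the left side put $z=x_0+i|x_0|v/\sqrt n$. By Lemma~\ref{lem:Phi}, the normalized integrand is dominated by $C(1+cv^2/n)^{-(n+1)/2}\le C(1+cv^2/2)^{-1}$. Laplace's method and Stirling's formula give the contribution
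\[
(1+o(1))\,\chi_g\,e^{-mx_0}\Bigl(\frac n{e\Phi(x_0)}\Bigr)^ne^{-2\pi^2/(1-x_0)}\Bigl(1-\frac{nx_0}{m(1-x_0)}\Bigr)^{-1/2}.
\]
This is $(1+o(1))\sH$, because $n/\Phi(x_0)=-m/\Phi'(x_0)$. The horizontal sides have relative size $O(\sqrt n\,(|\Phi(x_0)|/2)^n)=o(1)$. If $n<g$, the right side has relative size $O(\sqrt n\,e^{-0.9m}(2/\Phi(0.9))^n)$. This is $o(1)$, since $\log(2/\Phi(0.9))<1.1$.

If $n>10g$, the three sides contribute $O(n!\,|\chi_g|e^{3m}|\Phi(-3)|^{-n})$. The same bound holds for $\sH$, since $x_0$ minimizes $e^{-mx}|\Phi(x)|^{-n}$ on $x<0$. Now use $\log(|\Phi(-3)|/\rho)>0.89$ and $4m<0.8n$.
\end{proof}

\section{The critical point and the trivalent term}\label{sec:T}

In this section and the next, $n\ge g$. A star denotes division by $n!\,\rho^{-n}e^{-m}$.

\subsection{The cubic normal form}
Since $\phi(w)=(w-1)^3/6+O((w-1)^4)$, the theorem of Chester, Friedman and Ursell \cite{CFU} applies. It provides functions $w(q,\tau)$, $\zeta(\tau)$, $A(\tau)$, holomorphic near the origin and real for real arguments, such that
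\[
\phi(w)-\tau w=\tfrac13q^3-\zeta q-A,\qquad w(0,0)=1,\qquad w_q(0,0)=2^{1/3}.
\]
Put $\eta=\sqrt\zeta$, $S=\frac43\eta^3$ and $u=\sqrt{2\tau}$. The critical points $q=\pm\eta$ correspond to
\[
w_\pm=1\pm u+\frac{u^2}6\mp\frac{u^3}{72}+O(u^4),
\]
and $w_0=w_-$. Differentiating the critical values gives $A'=(w_++w_-)/2$ and $dS/d\tau=w_+-w_-$. Hence
\begin{equation}\label{eq:Azeta}
A=\tau+\frac{\tau^2}6+O(\tau^3),\qquad\zeta=2^{1/3}\Bigl(\tau-\frac{\tau^2}{90}+O(\tau^3)\Bigr).
\end{equation}
The variable $\eta=2^{-1/3}\delta+O(\delta^2)$ is a local coordinate at $z=1$.

We fix three small constants, in this order. First comes $\kappa$, and we take $D=\{|w-1|\le\kappa\}$ and $\omega=1-\kappa$. In expressions $e^{O(\kappa g)}$ the implied constant is absolute. Next comes $p_1$, such that $w(q,\tau)\in D$ for $|q|\le3p_1$ and small $\tau$. Last comes $\ell$, much smaller than $p_1$. We work in $|\eta|\le2\ell$, and write $\tilde b(q)=b(w(q,\tau))\,w_q(q,\tau)/w_q(-\eta,\tau)$.

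\begin{lemma}\label{lem:cubic}
Inequality \eqref{eq:hyp} holds with $\sigma=|S|$, and
\begin{equation}\label{eq:Fhat}
\hat F_g=\frac{\Gamma(g-1)}{2\pi S^{g-1}}\bigl(1+O(|\eta|+g^{-1/2})\bigr)+O\bigl(e^{O(\kappa g)}(\bb/9)^g\bigr).
\end{equation}
\end{lemma}

\begin{proof}
With $q=-\eta+p$ we have $f(w_0)-f(w)=\eta p^2(1-p/3\eta)$. Evaluating \eqref{eq:cj} on the circle $p=2\eta e^{i\vartheta}$ gives
\[
c_j(b)=\frac{\Gamma(j+\frac12)}{\sqrt\pi\,S^j}\cdot\frac{\sqrt3}{2\pi}\int_{-\pi}^\pi\frac{\tilde b(-\eta+2\eta e^{i\vartheta})\,d\vartheta}{\bigl(e^{2i\vartheta}(3-2e^{i\vartheta})\bigr)^j(3-2e^{i\vartheta})^{1/2}}.
\]
Since $|3-2e^{i\vartheta}|^2=1+12(1-\cos\vartheta)$, inequality \eqref{eq:hyp} follows. On the circle, $\tilde b=b(w_0)+O(|\eta|\|b\|)$. Also $\log(e^{2i\vartheta}(3-2e^{i\vartheta}))=3\vartheta^2+O(\vartheta^3)$. Laplace's method gives
\[
c_j(b)=\frac{\Gamma(j)}{2\pi S^j}\Bigl(b(w_0)+O\bigl((|\eta|+j^{-1/2})\|b\|\bigr)\Bigr).
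\]
Now apply Lemma~\ref{lem:log}.
\end{proof}

\subsection{The local contours}
Put
\[
n'=\max\{n,g^{8/5}\},\qquad\st=\bb\,\bigl(n'/(\lambda_*g^{5/3})\bigr)^{3/2},\qquad\varrho=\max\{1,\st/\bb\}.
\]
By \eqref{eq:gamma} and Stirling's formula,
\begin{equation}\label{eq:sizes}
\sT^*=e^{o(g)}\bb^g(\st/\bb)^{g-5/3}\quad(n\ge g^{8/5}),\qquad \sE^*=e^{o(g)}\bb^g\quad(n\le2\lambda_*g^{5/3}).
\end{equation}
Call a quantity \emph{negligible} if it is $O(e^{-cg}\bb^g\varrho^{g-2})$. By \eqref{eq:sizes}, such a quantity is $o(\sE^*+\sT^*)$. The term $\sT^*$ itself is negligible for $n\le g^{8/5}$. The term $\sA^*=O(g^C\bb^g)$ is negligible for $n\ge2\lambda_*g^{5/3}$.

For $\beta\in\{1,\frac32\}$ define $\eta_\beta>0$ by $2^{-1/3}\eta_\beta^2=\beta\rho g/(en')$. Let $\cL_\beta$ be the segment $\eta=\eta_\beta+iv$, $|v|\le\ell$, oriented upwards, and put
\[
\cI_\beta[F]=\frac{e\rho^n}{2\pi i}\int_{\cL_\beta}F\,\frac{d\tau}{t^{n+1}}.
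\]
Note that $\eta_\beta\to0$. On $\cL_\beta$ we have $\Re\tau\le\tau|_{v=0}-cv^2$. Therefore, with $t_\beta=t|_{v=0}$,
\begin{equation}\label{eq:onL}
|t|^{-n}\le t_\beta^{-n}e^{-cnv^2}\le\rho^{-n}e^{\beta g+o(g)},\qquad
|S|\ge S_\beta:=\tfrac43\eta_\beta^3,\qquad\frac g{eS_\beta}=\Bigl(\frac3{2e\beta}\Bigr)^{3/2}\st.
\end{equation}

We have $\delta=u+u^2/3+\cdots$ with real coefficients. At the ends of $\cL_\beta$, the value of $u$ tends to a purely imaginary number, so $\Re z>1$ there. Join the ends horizontally to the line $\Re z=1$, and continue along that line to $1\pm i\pi$. This is the right side of our contour.

On the part outside $\cL_\beta$ we have $\Re z\ge1$ and $|\Phi|\ge\rho(1+c)$. This follows from $\Phi=\rho-e\delta^2/2+O(\delta^3)$ and Lemma~\ref{lem:Phi}. By Proposition~\ref{prop:outer}, this part is negligible both for $\hat F_g$ and for $F_g-\hat F_g$. We use a different $\beta$ for each. With Proposition~\ref{prop:H}, this gives
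\begin{equation}\label{eq:reduction}
\chi_{g,n}^*=(1+o(1))\sH^*+\cI_{3/2}[\hat F_g]+\sum_{j<g-J}\cI_1[Q_j]+\text{negligible}.
\end{equation}

\begin{proposition}\label{prop:T}
We have $\cI_{3/2}[\hat F_g]=(1+o(1))\sT^*+\text{\rm negligible}$.
\end{proposition}

\begin{proof}
The last term of \eqref{eq:Fhat} is negligible by \eqref{eq:onL}, since $e^{3/2}<9$. If $n\le g^{8/5}$, then $\st/\bb\to0$ and the first term is negligible too.

Let $n\ge g^{8/5}$, and put $d=\frac32(g-1)$ and $\hat\tau=2^{-1/3}\zeta$. By \eqref{eq:gamma}, the main term of \eqref{eq:Fhat} is $(1+o(1))\gamma_g(2\hat\tau)^{-d}$. Write $\eta=\eta_{3/2}(1+iv)$. By \eqref{eq:onL}, the integrand is bounded by its size at $v=0$ times $Ce^{-cgv^2}$. So we may restrict to $|v|\le g^{-1/2}\log g$.

On this range $\hat\tau=\frac{3\rho g}{2en}(1+O(|v|))$, and \eqref{eq:Azeta} gives
\[
-n\log\frac t\rho=\frac{en\hat\tau}\rho+n\hat\tau^2\Bigl(\frac e{90\rho}+\frac{e^2}{2\rho^2}\Bigr)+O(n\hat\tau^3)
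=\frac{en\hat\tau}\rho+\frac{23e-1}{20e}\cdot\frac{g^2}n+o(1).
\]
Here we used $g^3/n^2\to0$ and $g^{3/2}n^{-1}\log g\to0$. It remains to apply Hankel's formula
\[
\frac1{2\pi i}\int\hat\tau^{-d}e^{en\hat\tau/\rho}d\hat\tau=\frac{(en/\rho)^{d-1}}{\Gamma(d)}.
\]
By Stirling's formula, the integral of the absolute value over our range has the same order. Hence the relative errors remain $o(1)$. The result is $\sT^*$.
\end{proof}

\subsection{The large vertex}
Put
\[
B=\sum_{j<J}\chi^0_{g-j}\,[\hbar^j]\langle w^{2-2(g-j)}\rangle.
\]

\begin{proposition}\label{prop:B}
The sum $\sum_j\cI_1[Q_j]$ is negligible if $n\ge2\lambda_*g^{5/3}$. Otherwise it differs from $\cI_1[B]$ by a negligible quantity.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:average} with $\sigma=S_1$, and put $\alpha=j/g$. Since $(3/2e)^{3/2}<0.41$, we have
\begin{equation}\label{eq:rj}
r_j^{-1}\le e^{O(\kappa)}\bb\max\{\alpha^2,\,0.41\alpha\varrho\}.
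\end{equation}
With \eqref{eq:onL} this gives
\begin{equation}\label{eq:Qj}
|\cI_1[Q_j]|\le e^{O(\kappa g)}\bb^g\varrho^je^{g\Upsilon(\alpha)},
\end{equation}
where
\[
\Upsilon(\alpha)=1+2(1-\alpha)\log(1-\alpha)+\alpha\log\max\{\alpha^2,0.41\alpha\}.
\]
The function $\Upsilon$ is convex, with $\Upsilon(0)=1$, $\Upsilon(\frac13)<-0.2$ and $\Upsilon(\frac23)<-0.2$. So the terms with $j\ge J$ are negligible.

For $j<J$ we have $\Upsilon(\alpha)\le1-\alpha$. If $n\ge2\lambda_*g^{5/3}$, then $\varrho\ge2^{3/2}>e$, and these terms are negligible too. In any case, replacing $u_{g-j}$ by $u_{g-j}-\chi^0_{g-j}w^{2-2(g-j)}$ gains a factor $4^{j-g}$ in \eqref{eq:Qj}. As $4>e$, the result is negligible.
\end{proof}

\section{The Airy term}\label{sec:A}

In this section $g\le n\le2\lambda_*g^{5/3}$. Thus $\eta_1\ge cg^{-1/3}$, $\varrho\le2^{3/2}$, and $\nu\asymp ng^{-4/3}$ lies between $cg^{-1/3}$ and $Cg^{1/3}$.

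\begin{proposition}\label{prop:A}
We have $\cI_1[B]=\sA^*+O(g^{-1/7}\sE^*)+\text{\rm negligible}$.
\end{proposition}

\subsection{An integral representation}
Let $b_\xi(w)=(1+\xi w)e^{-\xi w}$ and $s=2\pi/\xi$. Since
\[
(2h-1)(2h-3)!\,w^{2-2h}=\int_0^\infty\xi^{2h-3}b_\xi(w)\,d\xi,
\]
we have
\begin{equation}\label{eq:Bint}
B=\frac{2(-1)^{g-1}}{(2\pi)^{2g}}\int_0^\infty\xi^{2g-3}\sum_{j<J}(-s^2)^j[\hbar^j]\langle b_\xi\rangle\,d\xi.
\end{equation}
Put $r=r_J$, with $\sigma=S_1$. By Lemma~\ref{lem:average}, the inner sum is
\[
O\bigl(g\|b_\xi\|(1+(s^2/r)^J)\bigr),\qquad\text{where }\|b_\xi\|\le C(1+\xi)e^{-\omega\xi}.
\]
An error $g^C\|b_\xi\|(s^2/r)^J$ in the inner sum changes $B$ by at most $e^{O(\kappa g)}|\chi_{g-J}|r^{-J}$. Its contribution to $\cI_1[B]$ obeys the bound \eqref{eq:Qj} with $j=J$, so it is negligible.

The term $g\|b_\xi\|$ is negligible on $\xi\notin[g/2,6g]$. Indeed, with $\xi=2gx$, its relative size is $e^{O(\kappa g)}(x^2e^{3-2x})^g$, and $x^2e^{3-2x}<0.8$ for $x\notin[\frac14,3]$.

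We may thus restrict to $g/2\le\xi\le6g$. There $s\asymp1/g$. By \eqref{eq:rj}, $s^2/r\le e^{O(\kappa)}16e^{-2}\cdot0.41\cdot2^{3/2}/3<0.9$. Define the convergent integral
\[
Z[b](\tau)=\frac1{2\pi i}\int e^{-(\phi(w)-\tau w)/s^2}\,\hat a(w)\big|_{\hbar=-s^2}\,b(w)\,dw,
\]
taken upwards in $D$ between the two fixed points $w(p_1(-1/\sqrt3\pm i),0)$. Put $X=\zeta s^{-4/3}$ and
\[
M(X)=(1+|X|)^{-1/4}e^{-\frac23\Re X^{3/2}},\qquad\epsilon(X)=s^{2/3}(1+|X|)^{1/2}\qquad(|\arg X|\le\pi).
\]
We use the following standard bounds \cite[Chapter 11]{Olver}. We have $|\Ai|\le CM$ and $|\Ai'|\le C(1+|X|)^{1/2}M$. Outside the discs $|X+y_k|\le y_k^{-1/2}/10$ we have $|\Ai|\ge cM$. Finally $|\Ai'(-y_k)|\asymp y_k^{1/4}$.

\begin{lemma}\label{lem:model}
{\rm(1)} On $\cL_1$,
\[
\frac{Z[b]}{Z[1]}=\sum_{j<J}(-s^2)^j[\hbar^j]\langle b\rangle+O\bigl(g^C\|b\|(s^2/r)^J\bigr).
\]
{\rm(2)} For $|\zeta|\le4\ell^2$, and with $\mathsf p=2^{1/3}\hat a(1)|_{\hbar=-s^2}\asymp1$,
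\[
Z[b]=\mathsf p\,s^{2/3}e^{A/s^2}\bigl\{b(1)\Ai(X)+O(\|b\|\,\epsilon(X)M(X))\bigr\}.
\]
The constant in {\rm(2)} does not depend on $\ell$.
\end{lemma}

\begin{proof}
Take $\Re\eta\ge0$, and put $f_\zeta(q)=q^3/3-\zeta q$. Deform the path to the segment $q=-\eta+ip$, $|p|\le p_1$. Continue it from both ends by the horizontal segments $q=-\eta\pm ip_1-x$, $0\le x\le p_1/\sqrt3$, and then by arcs of length $O(\ell)$ to the endpoints.

On the vertical segment, $f_\zeta(q)-f_\zeta(-\eta)=\eta p^2-ip^3/3$. Along the horizontal segments, the real part of this difference has derivative $p_1^2-x^2+O(\ell p_1)>0$. On the last arcs it is at least $cp_1^3$. Hence
\begin{equation}\label{eq:path}
\Re(f_\zeta(q)-f_\zeta(-\eta))\ge0\ \text{ on the path},\qquad\ge p_1^2\Re\eta\ \text{ off the vertical segment}.
\end{equation}

\smallskip\noindent\emph{Proof of {\rm(1)}.}
First omit the factor $\hat a$. Up to a factor independent of $b$, and an error $O(\|b\|e^{-g^{3/2}})$ given by \eqref{eq:path}, the integral is
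\[
I[b]=\sqrt{\eta/\pi}\int_{|v|\le p_1/s}e^{-\eta v^2}\,e^{isv^3/3}\,\tilde b(-\eta+isv)\,dv.
\]
Expand the last two factors in $s$, with remainder of order $2N$, where $N\le J$. Integrated over $\mathbb R$, the Taylor polynomial gives $\sum_{j<N}c_j(b)(-s^2)^j$, by the definition of the $c_j$. Its tails are $O(\|b\|e^{-g^{3/2}})$, because $\eta_1/s^2\ge cg^{5/3}$.

By Leibniz's rule and Cauchy's inequality, the Taylor remainder is at most
\[
C\|b\|s^{2N}\sum_{k\le2N}\frac{(|v|^3/3)^k}{k!}\Bigl(\frac{|v|}{p_1}\Bigr)^{2N-k}.
\]
Its integral against $e^{-\eta_1v^2}$ is at most
\[
C\|b\|s^{2N}\sum_{k\le2N}\frac{\Gamma(N+k+\frac12)}{3^kk!\,p_1^{2N-k}\eta_1^{N+k+1/2}}.
\]
Consecutive terms have ratio at least $p_1/6\eta_1\ge2$, so the term $k=2N$ dominates. By Stirling's formula,
\[
\frac{\Gamma(3N+\frac12)}{9^N(2N)!\,\eta_1^{3N}}\le C\,\Gamma(N+\tfrac12)S_1^{-N}\le Cr^{-N}.
\]
Thus $I[b]=\sum_{j<N}c_j(b)(-s^2)^j+O(g^C\|b\|(s^2/r)^N)$.

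Now write $\hat a=\sum_{i<J}a_i(-s^2)^i+O((s^2/r)^J)$, using \eqref{eq:ai}. Apply the last estimate to $a_ib$ with $N=J-i$. Up to the common factor,
\[
Z[b]=P_b(-s^2)+O(g^C\|b\|(s^2/r)^J),
\]
where $P_b$ is the Taylor polynomial of $\cZ[\hat ab]$ of degree $J-1$. By Lemma~\ref{lem:average}, on $|\hbar|\le r$ the polynomial $P_1$ is bounded away from zero and $P_b/P_1=O(\|b\|)$. The first $J$ Taylor coefficients of $P_b/P_1$ are those of $\langle b\rangle$. Since $s^2\le0.9r$, claim (1) follows.

\smallskip\noindent\emph{Proof of {\rm(2)}.}
Write
\[
\hat a\,b\,w_q=b_0+b_1q+(q^2-\zeta)b_2(q).
\]
Here $b_0=\mathsf p\,b(1)+O(|\tau|\|b\|)$, while $b_1$, $b_2$ and $b_2'$ are $O(\|b\|)$ on the path. Extend the path to infinity in the directions $\pm2\pi/3$. Up to exponentially small tails, the first two terms contribute
\[
e^{A/s^2}\bigl(s^{2/3}b_0\Ai(X)+s^{4/3}b_1\Ai'(X)\bigr).
\]
Since $q^2-\zeta=f_\zeta'$, an integration by parts and \eqref{eq:path} bound the third term by
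\[
Cs^2\|b\|\,|e^{A/s^2}|\,e^{-\frac23\Re X^{3/2}}.
\]
All errors are of the stated size.
\end{proof}

\subsection{The poles}
By Lemma~\ref{lem:model}(1), we may replace the inner sum in \eqref{eq:Bint} by
\[
\frac{Z[b_\xi](\tau)}{Z[1](\tau)}=\frac{Z[1+\xi w](\tau-2\pi s)}{Z[1](\tau)}.
\]
This quotient is meromorphic in $\tau$. Since $\epsilon(X)=O(\ell)$ is small, Lemma~\ref{lem:model}(2) and Rouch\'e's theorem locate its poles. They are simple zeros $\tau_k$ of $Z[1]$, one in each disc about $-y_k$, and
\[
X(\tau_k)=-y_k+O(s^{2/3}).
\]
By Cauchy's inequality on these discs, the brace in Lemma~\ref{lem:model}(2) for $b=1$ has $X$-derivative $\Ai'(-y_k)(1+O(\epsilon))$ at that zero.

Put
\[
\Omega(\tau)=-n\log(1-e\tau/\rho)+s^{-2}\bigl(A(\tau-2\pi s)-A(\tau)\bigr).
\]
By \eqref{eq:Azeta},
\begin{equation}\label{eq:Omega}
\Omega(0)=-\xi+\frac{2\pi^2}3+O(s),\qquad\Omega'(\tau)=\frac{en}\rho-\frac\xi3+O\bigl(n(|\tau|+s)\bigr).
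\end{equation}
As $e/\rho>3.7$ and $\xi\le6n$, we have $\Re\Omega'\ge n$ and $|\Omega'|\le Cn$.

In the $\zeta$-plane, $\cL_1$ is an arc of a parabola around the negative axis. Close it by a path that crosses the axis near $-\ell^2$ and avoids the discs. On this path $\Re\tau\le-c$ and $\Im\tau=O(\eta_1)$. The derivative $dS/d\tau$ is purely imaginary on the negative axis. So the ratio of the values of $M$ at $\tau-2\pi s$ and at $\tau$ is $e^{O(g\eta_1)}$. By \eqref{eq:Omega}, the closing path contributes $O(\xi e^{-\xi-cn})$, which is negligible after integration in \eqref{eq:Bint}.

The residue theorem now gives, up to this error,
\begin{equation}\label{eq:residues}
\cI_1\Bigl[\frac{Z[b_\xi]}{Z[1]}\Bigr]=\frac e\rho\,\xi\,2^{-1/3}s^{4/3}\sum_k\frac{e^{\Omega(\tau_k)}}{\Ai'(-y_k)}\Bigl\{\Ai(X_k')+O\bigl(s^{2/3}(L+y_k)^{1/4}\bigr)\Bigr\}.
\end{equation}
The sum is over the enclosed poles, and $X_k'=X(\tau_k-2\pi s)$. We used that $|X_k'|\asymp L+y_k$ and $\Im X_k'=O(s^{2/3})$, so that $M(X_k')\asymp(L+y_k)^{-1/4}$.

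\subsection{The remaining integral}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
Insert \eqref{eq:residues} into \eqref{eq:Bint}. We have
\[
2(-1)^{g-1}(2\pi)^{-2g}(2g-2)!=\chi_g(1+O(1/g)).
\]
So the $\xi$-integral is an average with the gamma density $\xi^{2g-2}e^{-\xi}/(2g-2)!$. On $[g/2,6g]$ this density is $O(e^{-c(\xi-2g)^2/g})$.

At $\xi=2g$ we have $2^{-1/3}s^{4/3}=2\pi^2/(gL)$. Put
\[
\nu_\xi=2^{-1/3}s^{4/3}\Bigl(\frac{en}\rho-\frac\xi3\Bigr).
\]
Then $\nu_{2g}=\nu-4\pi^2/(9L)\asymp\nu$ and $|\nu_\xi-\nu_{2g}|\le C\nu|\xi-2g|/g$. By \eqref{eq:Omega} and $ns^2=O(g^{-1/3})$,
\[
|e^{\xi+\Omega(\tau_k)}|\le C\exp\bigl(-\nu_\xi y_1-c\nu(y_k-y_1)\bigr).
\]
Recall that $\nu=O(g^{1/3})$. At a cost of $O(g^{-10}\sE^*)$ we may therefore restrict to
\[
\xi=2g+v\sqrt{2g},\quad|v|\le\log g,\qquad\nu(y_k-y_1)\le\log^2g.
\]
In this range $y_k=O(L\log^2g)$ and $\tau_k=O(g^{-1}\log^2g)$. Put $\varepsilon=(1+\nu)g^{-1/2}\log^4g$, which tends to zero. Equations \eqref{eq:Azeta} and \eqref{eq:Omega} give
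\[
e^{\xi+\Omega(\tau_k)}=e^{2\pi^2/3-\nu_{2g}y_k}(1+O(\varepsilon)),\qquad
X_k'=-y_k-L\Bigl(\frac\xi{2g}\Bigr)^{1/3}+O(g^{-2/3}\log^2g).
\]
Set $\psi_k=\frac23(L+y_k)^{3/2}-\frac\pi4$ and $\omega_k=L\sqrt{L+y_k}/(3\sqrt{2g})$. The asymptotic formula for $\Ai$ on the negative axis gives
\[
\Ai(X_k')=\pi^{-1/2}(L+y_k)^{-1/4}\{\cos(\psi_k+\omega_kv)+O(\varepsilon)\}.
\]
In the variable $v$, the gamma density is the standard normal density times $1+O(\varepsilon)$. The normal average of $\cos(\psi_k+\omega_kv)$ is $e^{-\omega_k^2/2}\cos\psi_k$, and
\[
\frac{\omega_k^2}2=\frac{4\pi^2}9\Bigl(1+\frac{y_k}L\Bigr).
\]
The exponentials combine to $e^{2\pi^2/9-\nu y_k}$. Converting $\cos\psi_k$ back to $\Ai(-y_k-L)$ and restoring the omitted $k$, we obtain $\sK^*\Theta(L,\nu)$.

The accumulated error is at most $|\sK^*|$ times
\[
C\varepsilon\sum_k\bigl(y_k(L+y_k)\bigr)^{-1/4}e^{-\nu_{2g}y_k}\le C\varepsilon L^{-1/4}(1+\nu^{-5/4})e^{-\nu y_1}\le C\varepsilon(1+\nu^{-3/4})\,\se(L,\nu).
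\]
For $cg^{-1/3}\le\nu\le Cg^{1/3}$ we have $\varepsilon(1+\nu^{-3/4})=O(g^{-1/6}\log^4g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Passing to subsequences, we may assume that $g$ is constant or tends to infinity. For constant $g$, the terms $\sH$, $\sA$ and $\sE$ are exponentially smaller than $\sT$, and the claim is \eqref{eq:Cotti}. For $g\to\infty$ and $n<g$, it is Proposition~\ref{prop:H}. For $g\to\infty$ and $n\ge g$, combine \eqref{eq:reduction} with Propositions~\ref{prop:T}, \ref{prop:B} and \ref{prop:A}.
\end{proof}

\begin{remark}
Setting all $\mathsf r_{h,d}$ equal to zero shows that the same formula holds for $\chi_\orb(\Mb_{g,n})$ as $g\to\infty$, uniformly in $n$.
\end{remark}

\section{The phases and their oscillations}\label{sec:osc}

\begin{proof}[Proof of Corollary~\ref{cor:phases}]
The function $\Lambda$ is an infimum of affine functions, hence concave. We have $\Lambda(0)=2$, and $\Lambda(10)<0$ by taking $x=-3$. So $\Lambda$ is positive before its zero $\mu_*$, and $\Lambda(\mu)\le-c_\epsilon\mu$ for $\mu\ge\mu_*+\epsilon/2$. For $n\ge g$, the expression for $\sH$ in the proof of Proposition~\ref{prop:H} gives
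\[
|\sH^*|=n^{O(1)}\bb^g\exp\Bigl(\frac m2\,\Lambda\Bigl(\frac{2n}m\Bigr)\Bigr).
\]
Compare this with \eqref{eq:sizes} and with $|\sA^*|+\sE^*=O(g^C\bb^g)$. Note that $\st>\bb$ exactly when $n>\lambda_*g^{5/3}$. In each of the three ranges, the other two terms are exponentially smaller.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:theta}]
Part (2) follows because the term $k=1$ dominates. For the other parts, put $y(k)=(\frac{3\pi}2(k-\frac14))^{2/3}$. By \cite[Chapter 11]{Olver},
\[
y_k=y(k)+O(y_k^{-2}),\qquad\Ai'(-y_k)=(-1)^{k-1}\pi^{-1/2}y_k^{1/4}(1+O(y_k^{-3})).
\]

\smallskip\noindent\emph{Part {\rm(1)}.}
Substituting these formulas costs $O(L^{1/16})$, the main error being $\sum_k(Ly_k)^{-1/4}\min\{1,\sqrt L\,y_k^{-2}\}$. With $y=y(k)$ we are left with
\[
\sum_k(-1)^{k-1}\frac{e^{-\nu y}\cos\psi(k)}{(y(L+y))^{1/4}},\qquad\psi(k)=\frac23(L+y)^{3/2}-\frac\pi4.
\]
Here $\psi'=\pi\sqrt{1+L/y}$ and $\psi''=-\pi^2L/(2y^2\sqrt{L+y})$.

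Van der Corput's test \cite[Theorem 5.9]{Titchmarsh} bounds an exponential sum of length $N$ with $|\psi''|\asymp\lambda$ by $O(N\lambda^{1/2}+\lambda^{-1/2})$. With partial summation, a dyadic range $y\asymp Y$ contributes $O(Y^{1/4})$ if $Y\le L$. It contributes $O(L^{1/4}e^{-cY/L})$ if $Y\ge L$. For fixed small $\epsilon$, we may thus insert a smooth cutoff to $\epsilon\le y/L\le1/\epsilon$, at a cost of $O((\epsilon L)^{1/4})$.

Now apply Poisson summation and stationary phase. The stationary points satisfy $\psi'=(2j+1)\pi$, that is, $y=L/M_j$ with $j\ge1$. There
\[
\frac{\sqrt{2\pi/|\psi''|}}{(y(L+y))^{1/4}}=\frac{2L^{1/4}}{\sqrt\pi\,M_j^{3/4}},
\]
and
\[
\psi-(2j+1)\pi k-\frac\pi4+\pi=\frac{2j+1}{\sqrt{M_j}}\cdot\frac23L^{3/2}+\frac\pi4-\frac{j\pi}2.
\]
The resulting series converges absolutely, so we may let $\epsilon\to0$.

\smallskip\noindent\emph{Part {\rm(3)}.}
Up to $o(\se)$ we have $\Theta=\sum_kc_k\cos\psi_k$, where $|c_k|\asymp(y_k(L+y_k))^{-1/4}e^{-\nu y_k}$. These coefficients satisfy $\|c\|_2\asymp\se$ and $\|c\|_1=O(L^{3/4}\se)$. Square the sum and average in $L$ against a smooth nonnegative weight at scale $L$. The diagonal contributes $\asymp\se^2$.

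After two integrations by parts, the terms with phase $\psi_k+\psi_l$ contribute $O(L^{-3}\|c\|_1^2)=o(\se^2)$. For $k>l$,
\[
\partial_L(\psi_k-\psi_l)=\frac{y_k-y_l}{\sqrt{L+y_k}+\sqrt{L+y_l}},\qquad y_k-y_l\ge c(k-l)y_k^{-1/2}.
\]
Two integrations by parts gain a factor $y_k(L+y_k)L^{-2}(k-l)^{-2}$. By the Cauchy--Schwarz inequality, these terms contribute $O(L^{-1}(1+\nu^{-1}))\se^2=o(\se^2)$. Choosing weights above and below the indicator function of $[L,2L]$ proves (3).
\end{proof}

\begin{remark}
For $\nu L\ge c$ we have $\partial_L\Theta=O(L^{5/4}\se)$. So $\Theta$ changes by $O(g^{-1/4}\se)$ when $g$ increases by one with $\nu$ fixed. Part (3) therefore also holds for averages over integer genera.
\end{remark}

\end{document}
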